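# The Complement of a Planar Graph Need Not Be a Segment Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** A segment graph records which pairs meet in a finite family of straight-line segments in the plane. In 1998, Kratochvíl and Kuběna asked whether the complement of every planar graph is a segment graph. We show that the answer is negative. It follows that almost every labelled planar graph is a counterexample. The proof orders the segments by slope, and rests on a sign rule for two pairs of disjoint segments that interlace in this order.

## 1 Introduction

A *segment graph* is the intersection graph of a finite family of closed straight-line segments in the plane. Planarity plays a central part in the study of this class. In this paper we consider the complements of planar graphs. To represent such a complement, nearly all pairs of segments have to cross, and the disjoint pairs have to follow a prescribed planar pattern.

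**Known results.** Chalopin and Gonçalves [3] proved that every planar graph is a segment graph. Kratochvíl and Kuběna [9] showed that complements of planar graphs are intersection graphs of convex sets, and asked whether segments suffice.

The partial results on this question have been positive. Francis, Kratochvíl and Vyskočil [7] represented the complements of partial 2-trees. Cabello, Cardinal and Langerman [2] showed that every planar graph has an even subdivision whose complement is a segment graph, and deduced that Maximum Clique is NP-hard on segment graphs. Felsner, Knauer, Mertzios and Ueckerdt [6] represented all complements of planar graphs by axis-parallel paths with at most 17 bends. The question is restated as open in both [2] and [6].

**Results and organization.** We settle the question.

**Theorem 1.** *There is a planar graph whose complement is not a segment graph.*

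For every fixed connected planar graph H, a uniformly random labelled planar graph contains an induced copy of H with probability tending to 1 [10]. Every planar graph is an induced subgraph of a connected one, so we obtain the following.

**Corollary 2.** *Among the labelled planar graphs on N vertices, the proportion whose complement is a segment graph tends to 0.*

Section 2 gives the geometric rules, and Section 3 the graph: a triangular grid with gadgets on its edges. In Section 4, a parity argument finds a gadget in which many segments pass beyond the same end of one segment. Sections 5 and 6 show that this is impossible. Section 7 lists open questions.

Bonnet et al. [1] obtained obstructions for disk graphs by combining a condition on two non-edges with a parity count. Lemma 5 and Corollary 6(a) play that role here. Ramsey arguments on ordered copies of a subgraph, and on triangles spread over three intervals, are known from stack layouts [4, 5]. The halving argument in Lemma 10 is the one used to approximate hyperbolic spaces by trees [8].

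**Definitions and notations.** A *representation* of a graph G assigns a segment s_v to each vertex v so that s_v and s_w are *disjoint* exactly when vw is an edge. Adjacency always refers to G, not to its complement. Two subgraphs are *anticomplete* if they are disjoint and no edge joins them. Given an edge vw, a *private* neighbour of v is a neighbour of v that is neither equal nor adjacent to w. Unless stated otherwise, *bounded* means bounded by an absolute constant.

## 2 Arcs in the order of slopes

**Lemma 3.** *Suppose that every edge of G is anticomplete to some induced 2K₂. If G has a representation, it has one in which no two supporting lines are parallel, no three are concurrent, and no endpoint lies on the line of another segment.*

*Proof.* Lengthen all segments slightly. If two disjoint segments were collinear, the four segments of a 2K₂ would meet both and so lie on their line. They would represent C₄ by intervals, which is impossible. Hence the segments on any one line pairwise overlap, and share an interior point. Rotate them about it by distinct small angles. Every intersection is now a proper crossing, and a generic perturbation finishes the proof. ∎

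A *frame* consists of a line and a set of vertices whose segments cross it. Take this line as the Y-axis. Then s_v is the part of a line Y = ξ(v) + η(v)X on which −X ∈ [α_v, β_v], where α_v < 0 < β_v.

We draw v as the point (ξ(v), η(v)). The words *left* and *right* refer to ξ. The words *above*, *below* and *between* refer to the *height* η. We write v ≺ w if v and w are adjacent and ξ(v) < ξ(w). Put

τ(v,w) = (ξ(w) − ξ(v)) / (η(w) − η(v)).

The lines of s_v and s_w meet at X = −τ(v,w). Moreover,

(1) if b is between a and c, then τ(a,c) is strictly between τ(a,b) and τ(b,c).

We say that v *sees* w, or that v→w is an *arc*, if s_v misses the line of s_w. This means τ(v,w) ∉ [α_v, β_v]. Two vertices are adjacent exactly when at least one sees the other. The edge is *one-way* if only one does.

An arc has a *side* (rightward or leftward), a *direction* (upward or downward) and a *sign* (that of τ). Any two of these determine the third, and together they form its *type*. The *span* of an arc or edge is the open interval of heights between its ends. Two arcs *cross* if their four ends alternate in height. The two middle ends are then the *inner ends*. Every statement has mirror images obtained by reflecting ξ or η, and we use them freely.

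**Lemma 4.**

(a) *If a rightward arc v→w spans a vertex z lying to the right of the line through v and w, then v sees z. This applies whenever ξ(z) > ξ(w).*

(b) *If v and w see each other, then every vertex between them is adjacent to one of them.*

(c) *If t ≺ v ≺ w and t is not adjacent to w, then v sees t, or t is between v and w.*

(d) *Let vv′ be an edge with private neighbours t and t′, neither of which is between v and v′. Then t→v and t′→v′ are not one-way arcs of the same side.*

*Proof.* Part (a) follows from the definition, and (b) from (1).

For (c), suppose that v does not see t and, say, that t is below v. Then t sees v, so by (a) w is not between t and v. If w is above v, then τ(t,v) > β_t ≥ τ(t,w), and (1) gives 0 < τ(v,w) < τ(t,w) < τ(t,v). Since τ(t,w) ≤ β_w and τ(t,v) ≤ β_v, neither of v, w sees the other, a contradiction. So w is below t.

For (d), apply (c) to t ≺ v ≺ v′, or to the symmetric path. ∎

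**Lemma 5.** *Consider two crossing arcs. Suppose that neither tail sees an end of the other arc with the sign of its own arc; this holds if the arcs are anticomplete. Then they have the same sign if and only if both inner ends are heads. Equivalently, they have the same side if and only if both inner ends are tails.*

*Proof.* Call the ends 1, 2, 3, 4 by increasing height. Up to reflection there are three cases to exclude. Each uses the hypothesis and (1).

- Let 1→3 and 2→4 be positive. From τ₁₃ > τ₁₂ we get τ₂₃ > τ₁₃. From τ₂₄ > τ₂₃ we get τ₃₄ > τ₂₄ > τ₁₃. Hence τ₁₄ > τ₁₃, and 1 sees 4 with positive sign.
- Let 3→1 and 2→4 be positive. Both τ₁₃ and τ₂₄ exceed τ₂₃, so τ₁₂ > τ₁₃ and τ₃₄ > τ₂₄. Hence τ₁₃ > τ₃₄ > τ₂₄ > τ₁₂ > τ₁₃.
- Let 1→3 be positive and 4→2 negative. Then τ₁₃ > τ₁₂ and τ₂₄ < τ₃₄. Hence τ₁₃ < τ₂₃ < τ₂₄ < τ₁₄ < τ₁₃. ∎

A *left hook* is a path a→b→c of two leftward arcs in which a is between b and c. Its *tip* is b, and its *core* is the span of a→b. Its two arcs have opposite signs. *Right hooks* are defined symmetrically.

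**Corollary 6.**

(a) *Suppose that each of two arcs e, e′ is anticomplete to each of two arcs f, f′ and crosses it from below. Then e, e′ have the same type, or f, f′ do.*

(b) *Suppose that an arc is anticomplete to two arcs of opposite signs that both span its tail. Then one of them spans its head.*

(c) *If an edge v ≺ w is anticomplete to a left hook and v lies in its core, then so does w.*

(d) *If a left hook and a right hook are anticomplete and their cores intersect, then one core contains all three vertices of the other hook.*

*Proof.* (a) By Lemma 5, the type of f and the direction of e determine the sign of e, and conversely. So if both pairs have distinct types, each pair contains both directions. Exactly one of the four crossings then has two heads as inner ends. Multiplying the two signs over all four crossings gives (−1)³. But each sign occurs twice in this product.

(b) Otherwise it crosses both arcs with its tail as an inner end, so its sign is opposite to both signs.

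(c) Suppose that w is outside the core. The leftward arc w→v would cross a→b with a head as an inner end. The rightward arc v→w would cross a→b or b→c with two tails as inner ends. Both contradict Lemma 5.

(d) An end of one core lies in the other core. Apply (c), or its mirror image, along that hook. ∎

Take a long sequence of pairwise anticomplete labelled copies of a fixed graph. By Ramsey's theorem it has a long *homogeneous* subsequence. This means that all copies have the same arcs with the same types, and that the comparison of two heights depends only on the labels and on the order of the copies. We may also require that comparisons with one fixed vertex depend only on the label.

For each label the heights then form a monotone sequence. Two labels a, b either interleave (a_i, b_i are both below a_j, b_j for all i < j, or both above), or all copies of one are below all copies of the other. So the labels fall into *blocks*. The blocks occupy disjoint intervals, and each is increasing or decreasing.

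Consider an edge between two blocks, in a copy that is neither first nor last. It spans another copy of every label of these two blocks. In particular, it is one-way by Lemma 4(b).

**Lemma 7.** *An edge between two blocks joins an increasing block to a decreasing one, so no triangle meets three blocks. Consequently, if the heights are cut into at most five intervals, the number of triangles meeting three of them in an induced subgraph is bounded in terms of its maximum degree.*

*Proof.* Otherwise two copies of the edge give crossing arcs of the same type, contrary to Lemma 5. For the consequence, pass to a homogeneous sequence of such triangles. ∎

## 3 The graph

**Belts.** Take vertices (i,j) with 0 ≤ i ≤ 6 and 1 ≤ j ≤ L, arranged in *rows* i and *columns* j. Join (i,j) to (i,j+1), (i+1,j) and (i+1,j+1) whenever these exist.

On every 200th edge ab of row 6, add a *detour*: a path a,p,q,r,b with the chords aq and qb. From now on, row 6 means the path that follows the detours. For each edge of this path add a vertex adjacent to its two ends, and join consecutive new vertices. They form row 7. The one on the edge entering (6,j) from the left belongs to column j.

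The result is a *belt*. The vertices of rows 1 to 6 are *free*. Away from the ends of the belt, a vertex of row 0 has two neighbours in row 1, and a vertex of row 7 has two neighbours in row 6. We call it a *tooth* of these neighbours.

A *window* is the part of a belt between two columns. It is a triangulated disc. A window without a detour is *plain*, and is a piece of the triangular lattice.

Suppose that a window is coloured so that no triangle has three colours. Its bichromatic edges then form disjoint *curves*, in which consecutive edges share a face. Along a curve, the colour on each side is constant. The curves cut the window into connected monochromatic regions.

**The gadget F.** Start with an edge, one of whose ends is the *root*. In each of D rounds, add a vertex adjacent to both ends of every edge of the outer face. This outerplanar graph is the *skeleton*. Now add:

- a *hub* u adjacent to the whole skeleton;
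- for each skeleton edge, an *ear*, which is a vertex adjacent just to its two ends;
- for each skeleton vertex n, a belt with row 0 joined to u and row 7 joined to n, and an *end vertex* joined to u, to n and to the last column.

**The graph G.** Take a large rhombus of the triangular lattice. For each ordered pair (u,w) of adjacent vertices, attach a copy F(u,w) of F with hub u and root w. Finally add an isolated vertex o.

Gluing planar graphs along an edge preserves planarity, so G is planar. We choose D, then L, then the rhombus sufficiently large. For the rest of the paper we suppose that G has a representation, chosen as in Lemma 3.

We need one combinatorial property of belts.

**Lemma 8.** *Let K be a connected set of belt vertices that avoids row 7, and let z ∈ K be at least 50 columns from the ends. Suppose that, within 50 columns of z, no edge inside K has private neighbours outside K at both ends. Then K = {z}. The same holds in the belt with row 0 deleted.*

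*Proof.* Any two adjacent vertices of row 6 both have private teeth. So a detour vertex in K has no neighbour in K, and we may ignore detours.

Starting from z, move as long as possible to a vertex of K in the next row, at most 5 columns away. We stop at some v = (i,j). Consider any vertex of K in row i within 2 columns of v. Its horizontal neighbours are outside K, because of the private neighbours in row i+1. Therefore its two lower neighbours are not both in K.

Suppose that one lower neighbour of v is in K, say w = (i−1,j). As v has a private neighbour outside K, the vertex w′ = (i−1,j+1) is in K. On the edge ww′, the vertex w has the private neighbour (i−1,j−1) outside K. So (i,j+2) and (i−1,j+2) are in K. Now both lower neighbours of (i,j+2) are in K, a contradiction. Thus v has no neighbour in K. ∎

**Corollary 9.** *Colour vertices by disjoint intervals of heights. If a curve joins the end columns of a plain window with 101 columns, then its edges are not all one-way arcs of one type.*

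*Proof.* Otherwise let K be the side of the curve containing the heads. It is connected, and it avoids row 7 or row 0. A plain window is symmetric under a half-turn, so Lemmas 4(d) and 8 make K a single vertex, which is absurd. ∎

## 4 Some hub is passed on one side

**Lemma 10.** *For every k, if the rhombus is large enough, every linear order of its triangular faces can be cut into four consecutive parts with the following property. At least k pairs of adjacent faces join the first part to the third, and at least k join the second to the fourth.*

*Proof.* Number the faces 1, …, N. For p ≤ q, let s(p,q) count the adjacent pairs with one member at most p and the other greater than q. Put w(p) = s(p,p). For cuts p < r < q, the two numbers in the statement are s(p,r) − s(p,q) and s(r,q) − s(p,q).

If the lemma fails, then always s(p,q) > min(s(p,r), s(r,q)) − k. Also s(p,p+1) ≥ w(p) − 3. Repeated halving gives

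s(p,q) ≥ min{w(r) : p ≤ r ≤ q} − 3 − k⌈log₂ N⌉.

Call [p,q] *flat* if w(r) ≥ max(w(p), w(q)) whenever p < r < q. The interval [0,N] is flat. Cutting a flat interval at an interior minimum of w gives two flat intervals. By always keeping the longer one, we reach a flat interval with N/3 ≤ q − p ≤ 2N/3. It satisfies |w(p) − w(q)| ≤ 3.

The number of adjacent pairs with exactly one member in (p,q] is then w(p) + w(q) − 2s(p,q) = O(k log N). The isoperimetric inequality for the grid says that this number is Ω(√N). ∎

The skeleton neighbours of a skeleton vertex induce a path, which we call its *fan*.

**Proposition 11.** *There are a copy of F, a frame, and a set of* inner *skeleton vertices with the following properties. Here a skeleton vertex is* live *if it is inner or has an inner neighbour.*

(P1) *The live vertices are in the frame with ξ > 0. The non-neighbours of the hub are in the frame with ξ < 0. In the belt of an inner vertex, all but boundedly many vertices of row 0 are in the frame with ξ > 0.*

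(P2) *The root is inner. If a ≺ b are live and b is inner, then a is inner.*

(P3) *Any four consecutive vertices of the fan of an inner vertex include two vertices c ≺ c′ with c inner.*

*Proof.* We first work in the frame given by the line of s_o, which contains every other vertex. In the next two paragraphs, *few* means bounded in terms of F.

Order the faces of the rhombus by their median heights and apply Lemma 10. This cuts the heights into four intervals, and only boundedly many faces are affected by ties. By Lemma 7, few triangles of G meet three intervals. So for many adjacent faces, one has two vertices in the first interval and one in the third, while the other has one in the first and two in the third. The same holds for the second and fourth intervals. By Lemma 4(b), all edges between the first and third intervals are one-way, and so are those between the second and fourth.

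By Corollary 6(a), for one of these two pairs of intervals, all but few arcs between them have a single type. Call the interval of their tails A and that of their heads C. After reflecting, these arcs are upward and rightward. Choose a face uvw with u ∈ A, with v, w ∈ C and with w ≺ v, such that this face and F = F(u,w) contain no exceptional arc and no triangle meeting three intervals. By Lemma 4(c), within this face and F,

(2) if a ≺ b lie in C, then every neighbour of a in A is adjacent to b.

Call a skeleton vertex *inner* if it lies in C and u is its only neighbour in F that lies in A. The root is inner, by (2) applied to w ≺ v. Each skeleton edge forms a triangle with u, so live vertices lie in C. Now (2) gives (P2).

For (P3), let the four vertices be c₁, …, c₄, with c₂ ≺ c₃ by symmetry. Let c be whichever of c₁, c₂ is further left. By (2), a neighbour of c in A is adjacent to all of c₁, c₂, c₃, so it is u.

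*Row 0 lies almost entirely in C.* Let n be inner. Its end vertex lies in C, and row 7 of its belt avoids A. Consider n, its belt and its end vertex, and let K be the component of n among those that lie in C. Walk from the end vertex along row 0. When the walk leaves K it enters A, because of the triangles through u.

At that edge a curve between A and C starts, with its heads in K. It cannot end on the part already walked, since it would then cut its heads off from n. It cannot end at row 7. By Corollary 9, it stays within boundedly many columns. So, except near the far end of the belt, the walk returns to K after boundedly many steps.

During such an excursion the heads of the curve leave row 0. So, except possibly for the first excursion, there is a triangle tgy with t ∈ A, with g ∈ K in row 0, and with y ∈ K in row 1.

Suppose that y is between two vertices g₁, g₂ ∈ K of row 0 that are not adjacent to t. As u sees g₁ and g₂ but not y, the point y is to the left of the line g₁g₂. As t sees y but neither g₁ nor g₂, it is to the right. Hence y lies outside the interval from the third lowest to the third highest vertex of K in row 0. With boundedly many exceptions, the triangles tgy thus meet three of five fixed intervals. Lemma 7, applied to the belt, bounds the number of excursions.

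*The final frame.* Take the line of s_u. The segments of the non-neighbours of u cross it on s_u. The arcs from u to C are one-way and have one sign, so the segments of their heads cross it beyond one and the same endpoint of s_u. Putting the origin at that endpoint gives (P1).

The relation ≺ on live vertices is unchanged. Indeed, suppose that a ≺ b in the old frame, but the prolongation of s_u meets s_b before s_a. Lengthening s_u to cross s_b but not s_a contradicts Lemma 4(c). ∎

We keep this copy of F and this frame from now on.

## 5 Belts create enclosures

The aim of this section is the following.

**Proposition 12.** *Each inner vertex n that sees all of row 7 of its belt can be given an interval of heights I_n containing n, so that:*

(E1) *If a live vertex is outside I_n, then some vertex of rows 1 to 7 of the belt of n separates it from I_n.*

(E2) *If a ≺ b are live, a ≠ n and a ∈ I_n, then b ∈ I_n.*

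(E3) *For one of the two signs, I_n contains all live vertices and ears that n sees with this sign.*

(E4) *There are no distinct m, n with m ∈ I_n and n ∈ I_m.*

Fix such a vertex n. A *witness* in its belt consists of:

- a triangle containing two arcs of opposite signs that span n, one of which is leftward, with tail p;
- a vertex z of row 7 such that p = z or p is between n and z;
- a leftward arc e that spans n, has a free head, and whose tail is p or is between n and p.

**Lemma 13.** *Every sufficiently long window whose row 0 is in the frame, with ξ > 0, contains a witness.*

*Proof of Proposition 12.* By (P1) and Lemma 13, there is a long homogeneous sequence of witnesses. By Lemma 7, their triangles meet exactly two blocks and are nested around n. Take four consecutive ones. Let J₁ ⊂ J₂ ⊂ J₃ ⊂ J₄ be the smallest closed intervals containing these triangles, and let I_n be the intersection of the spans of the two arcs of the first. Since L is large compared with the skeleton, we can arrange that J₄ ∖ I_n contains no live vertex or ear. This gives (E1).

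By Corollary 6(b), an arc with tail in I_n that is anticomplete to the first triangle has its head in J₁. Likewise, an arc with tail in J₁ that is anticomplete to the second has its head in J₂.

In (E2) we may assume b ≠ n. If a sees b, the previous paragraph applies. If b sees a and b ∉ I_n, then (E1) and Lemma 4(a) make b adjacent to the belt of n, which is false.

For (E3), say that p is above n. The arc e of the first witness is positive and lies in J₂. If its tail is adjacent to n, that edge has negative sign. So Lemma 5 applies, and no positive arc from n to a live vertex or ear crosses e. The heads of these arcs lie in J₂, hence in I_n.

For (E4), let m ∈ I_n. The vertex z of the fourth witness of m is seen by m, so it lies in J₁(n). Hence so does the tail p of that witness, and the head of its leftward arc lies in J₂(n). Thus J₃(m) ⊂ J₂(n). The symmetric inclusion cannot hold as well. ∎

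We now prove Lemma 13. All belt vertices below belong to the given window, which we assume has no witness. We use two facts.

**(B1)** The tail of a rightward arc whose head is not in row 0 sees every vertex of row 0 that the arc spans.

**(B2)** Let v→w be leftward, with w free and above n. If v is above n and not in row 7, then v sees every vertex of row 7 that the arc spans. Otherwise v sees every vertex of row 7 above w.

Fact (B1) is Lemma 4(a). For (B2), let ρ be the ray from n on which τ(n,·) = α_n, going up and to the left. Above n, row 7 is to the left of ρ and the other rows are to its right. The first case follows from Lemma 4(a).

In the second case, suppose first that v is below n. Then the segment vw passes to the left of n, either because ξ(v) < 0 or by Lemma 4(a). If instead v is in row 7 and above n, then w is above v. In both situations the line vw, followed upward, crosses ρ from left to right before reaching w. Every vertex of row 7 above w is then to the left of this line, so v sees it.

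### 5.1 Rows 0 and 7 interleave

**Lemma 14.** *There is a long homogeneous sequence of windows in which one block contains a path from row 0 to row 7.*

*Proof.* Take a homogeneous sequence of windows with 600 columns each, in their order along the belt. Colour a window in the middle of the sequence by blocks. If no curve joins its end columns, some region meets rows 0 and 7, and we are done.

Otherwise list the curves that join them, starting from row 7. By Corollary 9, each carries arcs of two types. Consecutive curves border a common region, so they share a colour. If they shared only one colour, their copies in two suitably ordered windows would cross, contrary to Corollary 6(a). So they all have the same two colours.

Let σ be the first curve, let δ be its colour on the side of row 7, and let γ be the other colour. Then δ contains a vertex of row 7, and δ or γ contains a vertex of row 0. Reflect so that δ is above n.

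By (B1), an arc of σ is leftward unless its head is in row 0. In that case it is a rightward arc from δ. The arcs with head in row 7 are leftward arcs into δ. No face meets both rows 0 and 7, and σ has two types, so some arc of σ has a free head. By (B2), every such arc goes from δ to γ.

Suppose that γ is below n. Take two consecutive arcs of σ with different types, one of them with a free head. That one is positive and the other is negative. Together with a vertex of row 7 in δ from a suitable other window, they form a witness.

So γ is above n. By (B2), an arc of σ with a free head has its tail h in row 7. By Lemma 4(c), h sees n. By Lemma 4(b), the vertices of δ in the windows nearer to n are all adjacent to n. Hence δ lies in row 7, and σ consists of all the edges between rows 6 and 7. All its arcs are leftward.

Write row 6 as x₁, x₂, …, and let h_i be the tooth of x_i x_{i+1}. Two applications of Lemma 4(d) show that

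x_i→h_i implies h_{i+1}→x_{i+2}, which implies x_{i+3}→h_{i+3}.

A detour contains a triangle x_p x_{p+2} x_{p+4}, whose indices are distinct modulo 3. By Lemma 4(d), x_i→h_i holds for at least two of these indices. By the implications, h_{i−1}→x_i then holds for two vertices of the triangle in the next detour. This contradicts Lemma 4(d). ∎

### 5.2 Interleaving is impossible

Reflect so that the block of Lemma 14 is above n. Cut its range into many consecutive intervals, the *slabs*, each containing the paths of many windows. An edge is *long* if its span contains a slab. A vertex is *middle* if it lies in a slab other than the highest one and the two lowest ones. From (B1) and (B2) we get:

**(F1)** A long edge with a free middle end is one-way, with that end as its tail. If the head is not in row 0, the arc is leftward. If the head is free, it is below n.

We also have:

**(F2)** Every tooth h of a middle vertex x of row 6 satisfies h ≺ x.

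Indeed, if x ≺ h ≺ n, then by Lemma 4(c) either n is between h and x, or h sees n. In the second case Lemma 4(b) puts h below the second slab. So xh is long in both cases, contrary to (F1).

A *hole* is a free vertex below n. A *mark* is a vertex in a slab that is the tail of a leftward arc to a hole. Such an arc is positive. By passing to a long run of slabs, or by merging slabs, we may assume that either there are no marks or every slab contains many marks.

**Claim 15.** *There are a long run of middle slabs and a window, the* stretch, *with the following properties. Each free vertex of the stretch is middle or a hole. The neighbours of its holes in rows 1 to 7 are middle. Its free middle vertices in equal or consecutive columns are boundedly many slabs apart. Those of one end column are below the run, and those of the other are above it.*

*Proof.* Suppose first that there are marks. Call a vertex *low* if it is no higher than the highest hole that a mark sees by a leftward arc. By the mirror image of (B2), at most two vertices of row 7 are low. Cut the heights into four intervals, two of which consist of the low and the middle heights. By Lemma 7, boundedly many triangles meet three of them. So there is a long run of middle slabs such that the part of the belt between their windows contains no such triangle and no low vertex of row 7. We work in this part, away from its ends.

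Let M be the component of middle vertices containing one of the paths in the central slab of the run. Let z be a hole adjacent to a free vertex of M. It is low by (F1). Consider the curve through this edge.

We claim that each edge of the curve within rows 1 to 7 is a one-way leftward arc from its middle end. This is (F1) if that end is free. If that end is in row 7, the edge is one-way and leftward by Lemma 4(b) and (B1). A first edge along the curve with the wrong direction would form a witness with the edge preceding it.

Row 7 lies on the same side of the curve as M. Apply Lemmas 4(d) and 8 to the component of z on the other side, with row 0 deleted. This component is {z}. So all neighbours of z in rows 1 to 7 are in M.

Without marks, (F1) shows that no free middle vertex is adjacent to a hole. In both cases, edges between free middle vertices are not long. Start from a path in the central slab of the run, and advance column by column towards the last window. The heights change by boundedly many slabs at each step. Stop shortly before either end of the run is reached. The slabs traversed contain the required run. ∎

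Call the heights in this run *inside*. Each of the following claims may discard boundedly many slabs at the two ends of the run. Edges of rows 1 to 6 are taken in the stretch. Row 1 passes every inside height, either by an edge with two middle ends or by two consecutive edges through a hole. The same holds for row 6.

**Claim 16.** *An inside vertex is not the tail of two arcs of opposite signs, with all ends in rows 0, 1, 6, 7, such that the closure of each span contains vertices of both row 0 and row 7.*

*Proof.* Holes are pairwise non-adjacent, so rows 3 and 4 contain a path of middle vertices along the stretch. One of its edges spans the common tail. By Lemma 5 it cannot cross both arcs, so it spans both ends of one of them. It then spans vertices of both rows, contrary to (B1) or (B2). ∎

**Claim 17.** *An edge of row 6 with middle ends that spans a vertex of row 0 is the first arc of a left hook ending at a tooth. Its core contains at most two vertices of row 7. An edge of row 1 with middle ends that spans a vertex of row 7 is the first arc of a right hook ending at a tooth.*

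*Proof.* The edge of row 6 is a one-way leftward arc x→x′, by Lemma 4(b) and (B1). Let h be the private tooth of x′. By (F2) and Lemma 4(c), x is between x′ and h. By (B1), x′→h is an arc. The bound on the core is (B2). The proof for row 1 is the same, with (B2) in place of (B1). ∎

We call these hooks *short*.

**Claim 18.** *Row 6 does not pass an inside height through a hole. Row 1 does not pass an inside vertex of row 7 through a hole. If there are marks, the teeth of the inside vertices of row 6 are above n.*

*Proof.* We may assume that there are marks.

*Step 1.* Suppose that row 1 passes an inside vertex h of row 7 along y, y\*, y′, where y\* is a hole, y is above h and y′ is below h. Let g and g′ be the teeth of the edges yy\* and y\*y′. We show that g is above h, is boundedly many slabs from h, and sees y\*.

If one of the edges yg, gg′, y′g′ spans h, then it is a rightward arc, by (B2) or Lemma 4(a). If g were below h, the arcs y→g and y→y\* would contradict Claim 16. So g is above h.

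If g did not see y\*, then τ(y\*,g) > β_{y\*} ≥ τ(y\*,y′) > β_{y′}. By (1), y′ would see g, which is not its neighbour.

Finally, a long upward arc y→g would be positive. It would cross the positive arc of some mark with two tails as inner ends, contrary to Lemma 5.

*Step 2.* No inside vertex h of row 7 is the tail of a leftward arc to a vertex a of row 6 or 7 below n.

Suppose otherwise. A short right hook with h in its core would also have a in its core, by Corollary 6(c), and this is impossible. So row 1 passes h as in Step 1. If g′ is below n, the arcs y′→g′ and y′→y\* contradict Claim 16. Otherwise gg′ or y′g′ spans h and crosses h→a. By Lemma 5 this rightward arc is negative, hence downward, so it is g→g′. Together with g→y\*, it contradicts Claim 16.

*Step 3.* Let x be an inside vertex of row 6. Suppose that a is below n, where a is a tooth of x or a neighbour of x along the row.

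There is a triangle xha with h a tooth above n. If a is a hole, this is Claim 15. If both teeth of x were below n, their private neighbours in row 6 would be middle by Claim 15, contrary to Lemma 4(d).

The edge xh is not long. A long upward arc x→h would contradict Claim 16 together with x→a. A long downward one would cross the arc of a mark, which has the same type.

Therefore ha is long, and is a leftward arc by (B1). Step 2 excludes h→a. But if a→h is an arc, then the triangle, a vertex of row 7 above x and the arc of a mark below x form a witness. This proves the first and third statements.

*Step 4.* Every inside vertex of row 0 now lies in the core of a short left hook whose three vertices are above n. By Corollary 6(b), it does not see a hole of row 1. So the situation of Step 1 does not occur. ∎

Thus every inside vertex of row 0 lies in the core of a short left hook, and every inside vertex of row 7 lies in the core of a short right hook.

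**Claim 19.** *No short hook whose core is inside has vertices of both row 0 and row 7 in its core.*

*Proof.* Suppose that a left hook does, and look at how row 1 passes its tip. If it does so through a hole, the two neighbours of the hole lie outside the core, by Corollary 6(b). They are then separated by a vertex of row 7, contrary to Claim 18. So an edge yy′ of row 1 with middle ends spans the tip.

Suppose that y′ is in the core. By Corollary 6(c), y ≺ y′, and the private tooth of y′ is in the core. By Lemma 5, applied to the first arc of the hook, y′ does not see y. But then Lemma 4(c) puts y between y′ and that tooth, a contradiction.

So yy′ spans the whole core. It starts a short right hook, whose core also contains the last vertex of the left hook, by Corollary 6(d).

The same argument, using row 6 and (F2), leads from a right hook with vertices of both rows in its core to a larger left hook. After four steps, a short left hook has three vertices of row 7 in its core. This contradicts Claim 17. ∎

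By Corollary 6(c) we conclude:

(3) An edge of row 7 with inside ends spans no vertex of row 0. An edge of row 0 with inside ends spans no vertex of row 7.

*End of the proof of Lemma 13.* Restrict the stretch to a part whose free middle vertices traverse the central third of the run and stay close to it. Here *close* means boundedly many slabs apart.

Of two adjacent teeth in row 7, at least one is close to their common neighbour x in row 6. Otherwise their edges to row 6 are long, and (F1) applies. If the two teeth are on the same side of x, this contradicts Lemma 4(d). If they are on opposite sides, it contradicts Claim 16.

Choose a height t well within the central third, lying between a vertex of row 0 and a vertex of row 7 that are consecutive in height among the vertices of these two rows. Row 7 has inside vertices on both sides of t. By (3), no edge of row 7 joins two inside vertices on opposite sides. So there are consecutive teeth h⁻, h\*, h⁺ such that h\* is not inside and t separates h⁻ from h⁺. Name them so that h⁻ is on the same side of t as h\*.

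The vertices h⁻ and h⁺, and the two neighbours of h\* in row 6, are close to t. We have h⁻ ≺ h\* and h⁺ ≺ h\*, since otherwise h\* would lie in the core of a short right hook with one of them.

Let x be the common neighbour of h\* and h⁺ in row 6. It is not adjacent to h⁻, so by Lemma 4(c) it is between h\* and h⁻. Thus x→h\*→h⁺ is a left hook. Its core lies on one side of t and extends from near t to beyond the run. Its last vertex lies on the other side of t.

If there are marks, this core contains many of them, while all three vertices of the hook are above n by Claim 18. This contradicts Corollary 6(b).

So there are no marks. The same argument in rows 0 and 1 then gives a right hook with the same properties. If the two cores were on the same side of t, they would intersect, yet neither would contain the last vertex of the other hook. By Corollary 6(d), they are on opposite sides.

Do this for three heights t that are far apart. For two of them, the left hooks point in the same direction. Take the hook pointing up at the lower of these heights, and the hook pointing down at the higher. One is a left hook and the other a right hook. Their cores intersect, and neither contains the tip of the other. This contradicts Corollary 6(d). ∎

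## 6 The skeleton cannot be represented

An *up-neighbour* of a live vertex a is a live vertex b with a ≺ b. An inner vertex n is *closed* if it sees all of row 7 of its belt, as well as the ear of each edge a ≺ n with a live. Otherwise it is *open*. Every closed vertex n has an interval I_n as in Proposition 12.

**Lemma 20.** *Let a be inner, with an up-neighbour b.*

(a) *If b sees a, then a is closed and b ∈ I_a.*

(b) *If a is between b and another up-neighbour b′, then a is closed and I_a contains b or b′.*

(c) *If b is between a and an ear x that is adjacent to a but not to b, then a is closed and b ∈ I_a.*

*Proof.* In (c), a sees x by Lemma 4(c).

Suppose that a is open, because it does not see some vertex q. By Lemma 4(c), q is between a and each of its up-neighbours. This excludes (b). In (a), b would see q by Lemma 4(a). In (c), with b above a, we would have τ(a,x) < α_a ≤ τ(a,q) < α_q, so q would see x by (1). But q is adjacent to neither b nor x. Hence a is closed.

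Now (a) follows from (E1) and Lemma 4(a). In (b) and (c) we may therefore assume that a sees the two vertices in question. It sees them with opposite signs, so (E3) applies. ∎

We also need the following rule for live vertices.

**(R)** If a ≺ v ≺ v′, a is not adjacent to v′, and v ∈ I_n with v ≠ n, then a ∈ I_n.

Indeed, v′ ∈ I_n by (E2). By Lemma 4(c), a is between v and v′, or v sees a. In the second case use (E1) and Lemma 4(a).

If b is created in round d, its fan contains a subpath whose vertices are created in rounds d+1, …, D−1. Call it the *ray* of b.

**Lemma 21.** *If an inner vertex b has an up-neighbour c, then all but boundedly many vertices of its ray are up-neighbours of b.*

*Proof.* Ignore the at most three vertices of the ray that are equal or adjacent to c. Call a remaining vertex y *bad* if y ≺ b. Bad vertices are inner by (P2). By (R), if t ≠ b and b ∈ I_t, then I_t contains all bad vertices. By (E4), at most one bad vertex y is closed with b ∈ I_y. Ignore this one too. By Lemma 20(a), b sees no remaining bad vertex. So by Lemma 4(c) they all lie between b and c, say below b.

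*Runs of bad vertices have bounded length.* Among four consecutive bad vertices there are consecutive y, m, y′ with y ≺ m. Let f be the skeleton vertex created on the edge ym. We claim that f ≺ m, that f is closed, and that m ∈ I_f. Note that, by (E2), the interval of a remaining bad vertex contains neither b nor another bad vertex.

By Lemma 20(a) and (b), m does not see y, and y is below m. If m ≺ y′, then Lemma 4(c) puts y′ below y, and Lemma 20(b) applied to m gives a contradiction. So y′ ≺ m. As before, m does not see y′, and y′ is below m.

If m ≺ f, then Lemma 4(c) puts f below y′. By Lemma 20(b), I_m then contains b or y′, a contradiction. So f ≺ m, and f is inner.

If m sees f, the claim is Lemma 20(a). Otherwise f is between m and b, by Lemma 4(c). Then m separates the ear of yf from one of y and f. By Lemma 20(c), that vertex is closed and its interval contains m. It cannot be y, so the claim holds.

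Thus b ∈ I_f. Eight consecutive bad vertices would give two such vertices f. By (R), each would lie in the interval of the other, contrary to (E4).

*There are boundedly many runs.* Otherwise the ray has three pairwise anticomplete edges y_i z_i with y_i bad and b ≺ z_i. By Lemma 4(c), y_i is between b and z_j whenever i ≠ j. Let z₁ be the z_j nearest to b, and let y₂ be nearer to b than y₃. Then y₂ and y₃ lie in this order between b and z₂. By Lemma 20(b), I_{y₂} contains b or y₃, a contradiction. ∎

*Proof of Theorem 1.* By (P3), applied to the root, some inner vertex b created in the first four rounds has an up-neighbour. By Lemma 21 and (P3), the ray of b contains six pairwise anticomplete edges c_i ≺ c′_i such that both ends are up-neighbours of b and c_i is inner. By Lemma 21 again, each c_i has an up-neighbour s_i that is not adjacent to b. All these vertices can be chosen within boundedly many rounds after b.

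*If b is open, then every c_i is closed.* By Lemma 20(a) and (b), no up-neighbour of b sees b, and they all lie on one side of b, say above. By Lemma 4(c), s_i is below b. If c′_i is above c_i, then c_i is closed by Lemma 20(b). Otherwise c′_i is between b and c_i, so it separates the ear of bc_i from one of these two vertices. By Lemma 20(c) that vertex is closed, so it is c_i.

If some c_i is open, we start again with it in place of b. So we may assume that all the c_i are closed.

By (E2), if b ∈ I_{c_i} then I_{c_i} contains every c_j. By (E4) this happens for at most one i, which we discard. For the remaining i, rule (R) shows that I_{c_i} contains neither b nor any other c_j. After renumbering and reflecting, b, c₁, c₂, c₃ have increasing heights.

By (E1), a vertex of the belt of c₁ with ξ < 0 lies between b and c₁. So by Lemma 4(a), neither c₂ nor c₃ sees b. By Lemma 4(c), s₂ and s₃ are below b. Hence s_i ∉ I_{c_i} for i = 2, 3. By Lemma 20(a), c₂→s₂ and c₃→s₃ are arcs, and they are negative. By (E3), I_{c₃} therefore contains every ear that c₃ sees with positive sign.

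Let x be the ear of bc₃. As c₃ is closed, it sees x. If x is below c₂, this arc is positive, so I_{c₃} contains x and hence c₂. This is false.

So x is above c₂. By Lemma 4(c), applied to x ≺ b ≺ c₂, the vertex b sees x. Now b→x and c₂→s₂ are two negative arcs that cross with their tails as inner ends. The vertex b sees c₂ with positive sign and does not see s₂, while c₂ sees neither b nor x. This contradicts Lemma 5, so G has no representation. ∎

## 7 Perspectives

Our counterexample is very large, because the proof uses Ramsey's theorem repeatedly. It would be interesting to find a small one.

It also has large treewidth, whereas complements of graphs of treewidth two are segment graphs [7]. Is there a planar counterexample of treewidth three? Triangles are used throughout Sections 4 to 6, so one may also ask for a triangle-free counterexample.

Finally, the argument depends on the order of slopes. Curves that pairwise cross at most once need not have such an order, and we do not know whether they can represent the complement of every planar graph.
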